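\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Optimal stopping and Rost's reversed barrier:\\ a short proof by the filling scheme}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Angelis proved that the stopping regions of a family of finite-horizon optimal stopping problems for Brownian motion, read backwards in time, form Rost's reversed barrier for the Skorokhod embedding problem. We give a short and elementary proof under the same hypotheses, which allow atoms and require no moments. When stopping is restricted to a time grid, the dynamic programming recursion is a filling scheme for a Gaussian random walk. We run this scheme along the Brownian path and let the mesh tend to zero. The argument uses neither the existence of Rost's embedding nor any derivative of the value function.
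\end{abstract}

\noindent\textbf{MSC2020:} 60G40, 60J65.
\vspace{6pt}

\noindent\textbf{Key words:} optimal stopping, Skorokhod embedding, reversed barrier, filling scheme.

\section{Introduction}

Given a Brownian motion $W$ with initial law $\nu$ and a second law $\mu$, the embedding problem of Skorokhod \cite{Sk} asks for a stopping time $\sigma$ with $W_\sigma\sim\mu$. Its many solutions are surveyed in \cite{Ob}. The one considered here is due to Rost \cite{Ro2} and grew out of the filling scheme of Chacon and Ornstein \cite{CO}. R.~M.~Chacon \cite{Ch} identified it, under suitable conditions, with the hitting time of a \emph{reversed barrier}. Cox and Peskir \cite{CP} later constructed this barrier directly, as the complement of the region between two monotone curves.

The barrier can also be read off from an optimal stopping problem. For a Brownian motion $B$ and a horizon $T>0$ consider
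\begin{equation}\label{eq:G}
\sup_{0\le\tau\le T}\EE\, G(x+B_\tau),\qquad G(x):=2\int_0^x\big(F_\nu(y)-F_\mu(y)\big)\,dy,
\end{equation}
where $F_\nu$ and $F_\mu$ are the distribution functions. Reversing time in the stopping region of \eqref{eq:G} produces a barrier that embeds $\mu$. This link goes back to McConnell \cite{Mc}, who treated continuous $\mu$ by PDE methods, and it was studied with viscosity solutions in \cite{CW,GOR}. De Angelis \cite{DeA} proved it probabilistically, assuming only that $\mu$ gives no mass to the smallest closed interval carrying $\nu$. His proof bounds the space derivative of the value function at the free boundaries, shows that the time derivative is continuous, and identifies the latter with a killed transition density by time reversal. It also needs the infinite-horizon problem and two approximations of $\mu$.

The simplest explanation of the link that we know is that of Backhoff-Veraguas, Cox, Grass and Huesmann \cite{BCGH}. They start from a given Rost barrier and show, by an elementary interpolation between two simple random walks, that it solves the optimal stopping problem. To obtain the Brownian theorem in this way one needs in addition an existence theorem for the barrier, such as those in \cite{BCH,CP}, and a Donsker-type limit, which is carried out by Cox and Grass \cite{CG}. Both \cite{BCGH} and \cite{CG} assume that $\nu$ and $\mu$ have first moments and are in convex order.

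In this paper we prove the theorem of \cite{DeA} in full, from textbook facts on Brownian motion and optimal stopping. Suppose that stopping in \eqref{eq:G} is allowed only at multiples of $h$. After subtracting $G$ and dividing by $h$, backward induction becomes
\begin{equation}\label{eq:intro}
w_0=0,\qquad w_{n+1}=(P_hw_n+\nu_h-\mu_h)^+,
\end{equation}
where $P_h$ is the heat semigroup and $\nu_h,\mu_h$ are probability densities approximating $\nu,\mu$. This is the filling scheme that carries $\nu_h$ towards $\mu_h$ by Gaussian steps. We realise it on the path of $W$, sampled along a randomly shifted grid, and obtain a random time $\rho_h$ at which the law of $W$ is dominated by $\mu_h$. The discrete and continuous value functions differ by at most $2\sqrt h$, and this forces $\rho_h$ to converge to the hitting time of the reversed stopping region. No local time, smooth fit, time reversal of paths or invariance principle is involved, and the existence of Rost's embedding is obtained along the way.

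Several ingredients are borrowed. The discrete filling scheme and its stopping rule are classical \cite{CO,Ro1,Di,BC}. Bou-Rabee, Peres and Sava-Huss \cite{BPS} read a recursion of the form \eqref{eq:intro} as a dynamic programming equation in their work on divisible sandpiles. The plan of matching two problems in discrete time and then passing to the limit was used by Ekstr\"om and Janson \cite{EJ} for the inverse first-passage problem, and the proof of Lemma \ref{lem:cross} is theirs. Our contribution is the exact reduction of \eqref{eq:G} to a filling scheme on the Brownian path, together with the direct passage to the limit that it permits.

Section \ref{sec:sett} fixes the notation and states the results. Section \ref{sec:os} describes the stopping region and derives \eqref{eq:intro}, and Section \ref{sec:sk} proves the embedding.

\section{Setting and main results}\label{sec:sett}

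Let $B$ be a standard Brownian motion started at $0$. Stopping times of $B$ refer to its augmented natural filtration. The words increasing and decreasing are meant in the weak sense, $\inf\emptyset=+\infty$, and $z^\pm:=\max(\pm z,0)$.

Let $\nu$ and $\mu$ be probability measures on $\RR$ and put
\[
a_+:=\sup\supp\nu,\qquad a_-:=-\inf\supp\nu,\qquad I:=[-a_-,a_+]\cap\RR .
\]
After a translation we may suppose that $a_\pm\in[0,+\infty]$. Our only assumption is
\begin{equation}\tag{D}\label{D}
\mu(I)=0 .
\end{equation}
We set
\begin{equation}\label{eq:bhat}
\hat b_+:=\sup\{x\ge0:\mu([0,x))=0\},\qquad \hat b_-:=\sup\{x\ge0:\mu((-x,0])=0\},
\end{equation}
so that $\hat b_\pm\ge a_\pm$ and $J:=(-\hat b_-,\hat b_+)$ is $\mu$-null. Conditions (D.1) and (D.2) of \cite{DeA} require $\mu$ to vanish on a maximal open interval containing $(-a_-,a_+)$, and to have no atom at an endpoint that this interval shares with $I$. Together they are equivalent to \eqref{D}, and the interval in question is $J$.

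With $G$ as in \eqref{eq:G}, define for $T>0$ and $(t,x)\in[0,T]\times\RR$
\begin{equation}\label{eq:V}
V^T(t,x):=\sup_{0\le\tau\le T-t}\EE\,G(x+B_\tau).
\end{equation}
The continuation set is $\CC_T:=\{V^T>G\}$ and the stopping set is $\DD_T:=\{V^T=G\}$. The first theorem describes these sets.

\begin{theorem}\label{thm:OS}
The time $\inf\{r\ge0:(t+r,x+B_r)\in\DD_T\}$ is the smallest optimal stopping time in \eqref{eq:V}. There are increasing, left-continuous functions $s_\pm:[0,\infty)\to[0,+\infty]$, with $s_\pm(0)=s_\pm(0+)=\hat b_\pm$, such that for every $T>0$
\[
\CC_T=\big\{(t,x)\in[0,T)\times\RR:\ -s_-(T-t)<x<s_+(T-t)\big\}.
\]
\end{theorem}

Thus the optimal stopping boundaries $b^T_\pm(t):=s_\pm(T-t)$ are decreasing and right-continuous, with $b^T_\pm(T-)=\hat b_\pm$. The functions $s_\pm$ are their time reversals, as in \cite[Def.~2.2]{DeA}. The main theorem says that they bound a barrier which embeds $\mu$.

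\begin{theorem}\label{thm:sk}
Let $W$ be a Brownian motion with initial law $\nu$, and let
\[
\sigma_*:=\inf\big\{t>0:\ W_t\notin(-s_-(t),s_+(t))\big\}.
\]
Then $\sigma_*<\infty$ almost surely and $W_{\sigma_*}$ has law $\mu$. Equivalently,
\[
\EE\, f(W_{\sigma_*})\one_{\{\sigma_*<\infty\}}=\int_\RR f\,d\mu\qquad\text{for all } f\in C_b(\RR).
\]
\end{theorem}

These are Theorems 2.1 and 2.3 of \cite{DeA}. We prove Theorem \ref{thm:OS} in Section \ref{sec:os}, except for the equality $s_\pm(0+)=\hat b_\pm$. That equality plays no part in the proof of Theorem \ref{thm:sk} and will be deduced from it.

\section{Solution of the optimal stopping problem}\label{sec:os}

We take the remaining time as the variable and write, for $t\ge0$ and $x\in\RR$,
\[
v(t,x):=\sup_{0\le\tau\le t}\EE\,G(x+B_\tau),\qquad u(t,x):=v(t,x)-G(x).
\]
Then $V^T(t,x)=v(T-t,x)$, $u\ge0$ and $u(0,\cdot)=0$.

The function $G$ is $2$-Lipschitz, and $G''=2(\nu-\mu)$ in the sense of distributions. In particular $G$ is concave on $[a_+,\infty)$ and on $(-\infty,-a_-]$, and convex on $\overline J$. Let $p_r$ be the centred Gaussian density of variance $r$, and let $P_rf:=p_r*f$. For $h>0$ put
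\[
\nu_h:=\frac1h\int_0^h p_r*\nu\,dr,\qquad \mu_h:=\frac1h\int_0^h p_r*\mu\,dr .
\]
These are bounded probability densities, which converge weakly to $\nu$ and $\mu$ as $h\to0$. Integrating $\partial_rP_rG=\frac12\,p_r*G''$ over $(0,h)$ gives the basic identity
\begin{equation}\label{eq:key}
P_hG-G=h(\nu_h-\mu_h).
\end{equation}

\begin{lemma}\label{lem:cont}
The function $u$ is continuous, and for $0\le s\le t$
\begin{equation}\label{eq:holder}
0\le u(t,x)-u(s,x)\le2\sqrt{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded stopping times $\tau\le\tau'\le\tau+\eps$ we have $\EE(B_{\tau'}-B_\tau)^2=\EE(\tau'-\tau)\le\eps$, and therefore
\begin{equation}\label{eq:round}
\big|\EE\,G(x+B_{\tau'})-\EE\,G(x+B_\tau)\big|\le2\sqrt\eps .
\end{equation}
Comparing $\tau\le t$ with $\tau\wedge s$ gives \eqref{eq:holder}. Continuity follows because $v(t,\cdot)$, like $G$, is $2$-Lipschitz.
\end{proof}

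We need two standard facts from optimal stopping theory \cite[Ch.~I, \S2]{PS}. They apply because $v$ and $G$ are continuous and $\EE\sup_{r\le t}|G(x+B_r)|<\infty$. First, $(v(t-r,x+B_r))_{0\le r\le t}$ is a supermartingale. Second, the smallest optimal stopping time for $v(t,x)$ is
\[
\tau(t,x):=\inf\{r\in[0,t]:\ u(t-r,x+B_r)=0\}.
\]
The second fact is the first assertion of Theorem \ref{thm:OS}. The shape of $\CC_T$ is given by the next proposition, whose first step follows \cite[proof of Thm.~3.2]{DeA} with Jensen's inequality in place of local time.

\begin{prop}\label{prop:geom}
There are increasing, left-continuous functions $s_\pm:(0,\infty)\to[\hat b_\pm,+\infty]$ such that
\begin{equation}\label{eq:geom}
\{x\in\RR:\ u(t,x)>0\}=(-s_-(t),s_+(t))\qquad\text{for all } t>0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $u(t,x)=0$ for some $x\ge a_+$, and let $y\ge x$. Since $u(r,x)=0$ for all $r\le t$, the process $y+B$ stays in $[x,\infty)$ until time $\tau(t,y)$. On this half-line $G$ is concave, so $v(t,y)=\EE\,G(y+B_{\tau(t,y)})\le G(y)$ by Jensen's inequality. Hence $u(t,\cdot)=0$ on $[x,\infty)$. In the same way, a zero of $u(t,\cdot)$ at $x\le-a_-$ gives $u(t,\cdot)=0$ on $(-\infty,x]$.
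\vspace{4pt}

\noindent\emph{Step 2.} We show that $u>0$ on $(0,\infty)\times J$. Suppose that $u(2t,x)=0$ with $t>0$ and $x\in J$. Let $\gamma$ be the minimum of $t$ and the exit time of $x+B$ from $J$. The supermartingale property of $v$ and the convexity of $G$ on $\overline J$ give
\[
\EE\,u(2t-\gamma,x+B_\gamma)\le v(2t,x)-G(x)=0 .
\]
On the event $\{\gamma=t\}$, the variable $x+B_t$ charges every open subinterval of $J$. So $u(t,\cdot)$ vanishes on $\overline J\supseteq I$, and by Step 1 on all of $\RR$. Then $P_hG\le v(t,\cdot)=G$ for $h\le t$, and \eqref{eq:key} yields $\nu_h\le\mu_h$. Both are probability densities, so they agree almost everywhere. Letting $h\to0$ gives $\nu=\mu$, which contradicts \eqref{D}.
\vspace{4pt}

\noindent\emph{Step 3.} Put $s_\pm(t):=\inf\{x\ge\hat b_\pm:u(t,\pm x)=0\}$. Steps 1 and 2 and the continuity of $u$ give \eqref{eq:geom}, and $s_\pm$ increase by \eqref{eq:holder}. For $c\ge\hat b_\pm$ the set $\{t:s_\pm(t)>c\}=\{t:u(t,\pm c)>0\}$ is open. Thus $s_\pm$ are lower semicontinuous and, being increasing, left-continuous.
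\end{proof}

We extend these functions by $s_\pm(0):=\hat b_\pm$.

\subsection{Stopping on a grid}

Fix $h>0$ and define bounded functions $z_n$ on $\RR$, which depend on $h$, by
\begin{equation}\label{eq:z}
z_0:=-\mu_h,\qquad z_{n+1}:=P_h(z_n^+)+\nu_h-\mu_h .
\end{equation}
Their positive parts are the functions $w_n$ of \eqref{eq:intro}. Taking differences, we find
\begin{equation}\label{eq:dz}
z_1-z_0=\nu_h,\qquad z_{n+1}-z_n=P_h(z_n^+-z_{n-1}^+)\quad(n\ge1),
\end{equation}
so $z_0\le z_1\le z_2\le\cdots$ by induction.

\begin{lemma}\label{lem:grid}
For all $n\ge0$ and $x\in\RR$,
\begin{equation}\label{eq:grid}
h\,z_n^+(x)\le u(nh,x)\le h\,z_n^+(x)+2\sqrt h .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_n(x)$ be the supremum of $\EE\,G(x+B_\tau)$ over stopping times with values in $\{0,h,\dots,nh\}$. Rounding $\tau\le nh$ up to $h\lceil\tau/h\rceil$ and using \eqref{eq:round}, we get $v_n\le v(nh,\cdot)\le v_n+2\sqrt h$. It remains to show that $v_n=G+hz_n^+$, which is clear for $n=0$. Backward induction \cite[Ch.~I, \S1]{PS} gives $v_{n+1}=\max(G,P_hv_n)$. So if the claim holds for $n$, then by \eqref{eq:key}
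\[
v_{n+1}-G=\big(P_hG-G+hP_h(z_n^+)\big)^+=h\,z_{n+1}^+ .\qedhere
\]
\end{proof}

\section{The Skorokhod embedding}\label{sec:sk}

By \eqref{eq:geom} the stopping time of Theorem \ref{thm:sk} is
\[
\sigma_*=\inf\{t>0:\ u(t,W_t)=0\}.
\]
We approximate it by turning \eqref{eq:z} into a stopping rule for $W$. Picture a hole of depth $\mu_h(x)$ at each point $x$. The mass reaching $x$ at step $n$ is stacked between the heights $z_{n-1}(x)$ and $z_n(x)$. The part below height $0$ stays in the hole, and the rest takes another Gaussian step.

To make this precise, enlarge the probability space so that it carries independent variables $\xi_0,\xi_1,\dots$, uniform on $(0,1)$ and independent of $W$. For $n\ge1$ set
\[
t_n:=(n-\xi_0)h,\qquad X_n:=W_{t_n},\qquad Y_n:=(1-\xi_n)\,z_{n-1}(X_n)+\xi_n\,z_n(X_n),
\]
and define
\[
N:=\inf\{n\ge1:\ Y_n\le0\},\qquad \rho_h:=t_N\quad(t_\infty:=\infty).
\]
The random shift of the grid ensures that $X_1$ has density $\nu_h$. Conditioning on $\xi_0$ shows that $X_{n+1}-X_n$ has density $p_h$ and is independent of $(X_k,\xi_k)_{1\le k\le n}$.

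\begin{prop}\label{prop:fill}
For all $h>0$ and $n\ge1$ the following hold.
\begin{itemize}
\item[(i)] $\PP(\rho_h\le nh,\ W_{\rho_h}\in dx)=\big(\mu_h(x)-z_n^-(x)\big)\,dx$. In particular
\begin{equation}\label{eq:dom}
\PP(\rho_h<\infty,\ W_{\rho_h}\in dx)\le\mu_h(x)\,dx .
\end{equation}
\item[(ii)] If $u(nh,W_{t_n})=0$, then $\rho_h\le t_n$.
\item[(iii)] If $\rho_h<\infty$, then $u(\rho_h,W_{\rho_h})\le4\sqrt h$.
\end{itemize}
\end{prop}

\begin{proof}
We claim that $\PP(N\ge n,\,X_n\in dx)=(z_n-z_{n-1})(x)\,dx$. For $n=1$ this is the first identity in \eqref{eq:dz}. Assume it for some $n$. Since $\xi_n$ is independent of $(X_n,\one_{\{N\ge n\}})$, the law of $(X_n,Y_n)$ on the event $\{N\ge n\}$ is Lebesgue measure on the strip $\{(x,y):z_{n-1}(x)<y\le z_n(x)\}$. Cutting the strip at $y=0$ gives
\begin{align}
\PP(N>n,\ X_n\in dx)&=(z_n^+-z_{n-1}^+)(x)\,dx,\label{eq:go}\\
\PP(N=n,\ X_n\in dx)&=(z_{n-1}^--z_n^-)(x)\,dx.\label{eq:stay}
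\end{align}
Convolving \eqref{eq:go} with $p_h$ and using \eqref{eq:dz} proves the claim for $n+1$. Now (i) follows by summing \eqref{eq:stay}, because $z_0^-=\mu_h$ and $\{\rho_h\le nh\}=\{N\le n\}$.

If $u(nh,X_n)=0$, then $Y_n\le z_n(X_n)\le0$ by \eqref{eq:grid}. Hence $N\le n$, which is (ii).

If $N=n$, then $z_{n-1}(X_n)\le Y_n\le0$, so $u((n-1)h,X_n)\le2\sqrt h$ by \eqref{eq:grid}. Since $0\le t_n-(n-1)h\le h$, (iii) follows from \eqref{eq:holder}.
\end{proof}

To pass to the limit we need to know that $W$ crosses a boundary as soon as it touches it. This is well known \cite{CCCS,CP}, and we reproduce the short argument of \cite{EJ}.

\begin{lemma}\label{lem:cross}
Almost surely, $\sigma_*=\inf\{t>0:\ W_t>s_+(t)\text{ or }W_t<-s_-(t)\}$.
\end{lemma}

\begin{proof}
For $0<q<r$ write
\[
\sup_{q\le t\le r}\big(W_t-s_+(t)\big)=W_q+\sup_{q\le t\le r}\big(W_t-W_q-s_+(t)\big).
\]
The two terms on the right are independent and $W_q$ has a density, so the left side is almost surely nonzero. Thus, almost surely and for all rational $0<q<r$, if $W_t\ge s_+(t)$ somewhere in $[q,r]$, then $W_t>s_+(t)$ somewhere in $[q,r]$. The lower boundary is treated in the same way.
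\end{proof}

\begin{prop}\label{prop:conv}
As $h\to0$, $\rho_h\to\sigma_*$ in probability in the compact space $[0,\infty]$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $W_t>s_+(t)$ for some $t>0$, and let $n=\lfloor t/h\rfloor$. Then $t-2h<t_n<nh\le t$, so for small $h$ we have $W_{t_n}>s_+(t)\ge s_+(nh)$. Hence $u(nh,W_{t_n})=0$, and $\rho_h\le t$ by Proposition \ref{prop:fill}(ii). The same holds if $W_t<-s_-(t)$. By Lemma \ref{lem:cross},
\[
\limsup_{h\to0}\rho_h\le\sigma_*\qquad\text{almost surely.}
\]

\noindent\emph{Step 2.} If $0<\delta<t<\sigma_*$, the continuous function $r\mapsto u(r,W_r)$ has a positive minimum on $[\delta,t]$. By Proposition \ref{prop:fill}(iii), $\rho_h\notin[\delta,t]$ for small $h$. Together with Step 1 this shows that, for each $\delta>0$,
\[
\one_{\{\rho_h>\delta\}}\,\big|e^{-\rho_h}-e^{-\sigma_*}\big|\to0\qquad\text{almost surely.}
\]

\noindent\emph{Step 3.} It remains to bound the probability of stopping before time $\delta$. Let $I_\eps$ be the closed $\eps$-neighbourhood of $I$. Since $W_0\in I$, \eqref{eq:dom} gives
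\[
\PP(\rho_h\le\delta)\le\int_{I_\eps}\mu_h(x)\,dx+\PP\Big(\max_{r\le\delta}|W_r-W_0|>\eps\Big).
\]
Step 2 and the weak convergence of $\mu_h$ now yield
\[
\limsup_{h\to0}\EE\big|e^{-\rho_h}-e^{-\sigma_*}\big|\le\mu(I_\eps)+\PP\Big(\max_{r\le\delta}|W_r-W_0|>\eps\Big).
\]
As $\delta\to0$ and then $\eps\to0$, the right side tends to $\mu(I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sk}]
\emph{Step 1.} We show that $\sigma_*<\infty$ almost surely. This is clear if $s_+$ or $s_-$ is bounded, since $W$ is unbounded above and below. Otherwise, given $k>0$, choose $t>0$ with $s_+(t)>k$ and $s_-(t)>k$. Then $u(t,\cdot)$ has a positive minimum on $[-k,k]$. For small $h$ and $n=\lceil t/h\rceil$, \eqref{eq:grid} gives $z_n>0$ on $[-k,k]$, so by Proposition \ref{prop:fill}(i)
\[
\PP(\rho_h\le t+1)\ge\PP(\rho_h\le nh)\ge\int_{-k}^k\mu_h(x)\,dx .
\]
Letting $h\to0$ we obtain $\PP(\sigma_*\le t+1)\ge\mu((-k,k))$ from Proposition \ref{prop:conv}. The right side tends to $1$ as $k\to\infty$.
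\vspace{4pt}

\noindent\emph{Step 2.} Let $f\in C_b(\RR)$ be nonnegative. By Step 1, Proposition \ref{prop:conv} and the continuity of paths, $f(W_{\rho_h})\one_{\{\rho_h<\infty\}}\to f(W_{\sigma_*})$ in probability. Bounded convergence and \eqref{eq:dom} give
\[
\EE\,f(W_{\sigma_*})\le\lim_{h\to0}\int_\RR f(x)\mu_h(x)\,dx=\int_\RR f\,d\mu .
\]
The same inequality for $\|f\|_\infty-f$ shows that equality holds.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:OS}]
Since $W_0\in I$ and $\PP(W_{\sigma_*}\in I)=\mu(I)=0$, we have $\sigma_*>0$ almost surely. By continuity $u(\sigma_*,W_{\sigma_*})=0$, so $W_{\sigma_*}$ lies outside $(-s_-(0+),s_+(0+))$. This interval is therefore $\mu$-null, and so is $\{0\}\subseteq I$. Now \eqref{eq:bhat} gives $s_\pm(0+)\le\hat b_\pm$, and the opposite inequality is part of Proposition \ref{prop:geom}.
\end{proof}

Both theorems are now proved. We close by noting that the same limit identifies $u(t,\cdot)$ as the expected occupation density of the stopped process.

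\begin{coroll}\label{cor:occ}
For $t>0$ and every continuous $f$ with compact support,
\[
\EE\int_0^{t\wedge\sigma_*}f(W_r)\,dr=\int_\RR f(x)\,u(t,x)\,dx .
\]
\end{coroll}

\begin{proof}
Take $h=t/n$. Summing \eqref{eq:go} gives
\[
\EE\Big[h\sum_{k=1}^nf(W_{t_k})\one_{\{k<N\}}\Big]=\int_\RR f(x)\,h\,z_n^+(x)\,dx .
\]
The quantity in brackets is bounded by $t\|f\|_\infty$. It is a Riemann sum of mesh $h$ for $r\mapsto f(W_r)$, over an interval from $0$ to a point within $h$ of $t\wedge\rho_h$. Let $n\to\infty$ and apply Proposition \ref{prop:conv} on the left and \eqref{eq:grid} on the right.
\end{proof}

\begin{remark}
Corollary \ref{cor:occ} is the time-integrated form of the representation of $\partial_tV^T$ in \cite[Prop.~4.2]{DeA}. For measures in convex order, Tanaka's formula turns it into the switching identity for Rost's embedding in \cite{CW,BCGH}. The regularity results of \cite{DeA}, such as the continuity of $\partial_tV^T$, are of separate interest. We neither use nor reprove them.
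\end{remark}

\begin{thebibliography}{99}

\bibitem{BCGH} J.~Backhoff-Veraguas, A.~M.~G.~Cox, A.~Grass and M.~Huesmann (2020). Switching identities by probabilistic means. arXiv:2002.12840.

\bibitem{BC} J.~R.~Baxter and R.~V.~Chacon (1976). Stopping times for recurrent Markov processes. \emph{Illinois J. Math.} \textbf{20}, 467--475.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann (2017). Optimal transport and Skorokhod embedding. \emph{Invent. Math.} \textbf{208}, 327--400.

\bibitem{BPS} A.~Bou-Rabee, Y.~Peres and E.~Sava-Huss (2026). Divisible sandpiles via random walks in random scenery. arXiv:2604.13968.

\bibitem{Ch} R.~M.~Chacon (1985). \emph{Barrier stopping times and the filling scheme}. Ph.D. thesis, University of Washington.

\bibitem{CO} R.~V.~Chacon and D.~S.~Ornstein (1960). A general ergodic theorem. \emph{Illinois J. Math.} \textbf{4}, 153--160.

\bibitem{CCCS} X.~Chen, L.~Cheng, J.~Chadam and D.~Saunders (2011). Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. \emph{Ann. Appl. Probab.} \textbf{21}, 1663--1693.

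\bibitem{CG} A.~M.~G.~Cox and A.~M.~Grass (2023). Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218.

\bibitem{CP} A.~M.~G.~Cox and G.~Peskir (2015). Embedding laws in diffusions by functions of time. \emph{Ann. Probab.} \textbf{43}, 2481--2510.

\bibitem{CW} A.~M.~G.~Cox and J.~Wang (2013). Optimal robust bounds for variance options. arXiv:1308.4363.

\bibitem{DeA} T.~De Angelis (2018). From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod embedding. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{54}, 1098--1133. arXiv:1505.02724.

\bibitem{Di} H.~Dinges (1974). Stopping sequences. \emph{S\'eminaire de Probabilit\'es} \textbf{8}, 27--36.

\bibitem{EJ} E.~Ekstr\"om and S.~Janson (2016). The inverse first-passage problem and optimal stopping. \emph{Ann. Appl. Probab.} \textbf{26}, 3154--3177.

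\bibitem{GOR} P.~Gassiat, H.~Oberhauser and G.~dos Reis (2015). Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs. \emph{Stochastic Process. Appl.} \textbf{125}, 4601--4631.

\bibitem{Mc} T.~R.~McConnell (1991). The two-sided Stefan problem with a spatially dependent latent heat. \emph{Trans. Amer. Math. Soc.} \textbf{326}, 669--699.

\bibitem{Ob} J.~Ob\l\'oj (2004). The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.} \textbf{1}, 321--392.

\bibitem{PS} G.~Peskir and A.~Shiryaev (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, Basel.

\bibitem{Ro1} H.~Rost (1971). Markoff-Ketten bei sich f\"ullenden L\"ochern im Zustandsraum. \emph{Ann. Inst. Fourier} \textbf{21}, 253--270.

\bibitem{Ro2} H.~Rost (1971). The stopping distributions of a Markov process. \emph{Invent. Math.} \textbf{14}, 1--16.

\bibitem{Sk} A.~V.~Skorokhod (1965). \emph{Studies in the Theory of Random Processes}. Addison-Wesley, Reading, MA.

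\end{thebibliography}

\end{document}
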